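# From SYK quench dynamics to operator growth up to the scrambling time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a spin chain quenched by a Sachdev-Ye-Kitaev (SYK) Hamiltonian with any finite mixture of interaction orders. Carrega, Kim and Rosa found numerically that disorder-averaged spin correlators separate operator hopping from operator growth, and asked whether they also yield the Lyapunov exponent $\lambda$. We obtain their diagnostic curve in closed form and show that it determines $\lambda$, which is positive exactly when the curve is not a semicircle. We then prove that this exponent governs the finite system. With $N$ Majorana fermions, the mean size of an evolving fermion is $N^{o(1)}e^{\lambda t}$ for all $t\le\lambda^{-1}\ln N$. Earlier rigorous results only limited how fast operators can grow. Ours gives the sharp rate and the matching lower bound.

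## I. Introduction

A sudden quench is one of the simplest experiments on an isolated many-body system, since it needs only a product state and forward evolution. Operator growth, which underlies fast scrambling [1], is harder to observe. It is defined through out-of-time-ordered correlators (OTOCs), whose direct measurement involves reversing time. This has motivated proposals to infer it from quenches [2].

The SYK model is the standard testing ground. At leading order in $1/N$ its OTOC is a sum of ladder diagrams that grows exponentially [3]. At infinite temperature this sum measures the size of a fermion operator [4,5].

Carrega, Kim and Rosa [6] studied spin correlators after an SYK quench. From numerics and a short-time expansion, they argued that the dependence of the decay rate on operator size distinguishes the quadratic model from the interacting ones. They left open whether a Lyapunov exponent can be extracted. Later work found a nearly Gaussian decay [7], proved that the averaged evolution preserves size, and developed a cumulant expansion [8]. Reference [8] regards its findings as consistent with the belief that such correlators cannot capture the exponent.

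A quantitative link to operator growth also requires control of that growth at finite $N$. Here the rigorous results we know of are one-sided. Lucas [9] proved that scrambling takes at least a constant times $\ln N$ (see also [10]), and Ma, Li and Deng [11] obtained such a bound at finite temperature. The Schwinger-Dyson thermodynamics has been established by He [12]. We know of no proof that operators actually grow at the ladder rate on logarithmic times.

In this paper we compute the quench diagnostic, recover the ladder exponent from it, and prove growth at that rate up to size $N^{1-o(1)}$. The Schwinger-Dyson and ladder equations themselves are those of [3–5].

Section II defines the model and the observables. Section III gives the decay of the spin correlators. Section IV sets up the operator space and states a finite-$N$ ladder equation. Section V contains the main result and its proof, and Section VI concludes. The estimates used along the way are proved in the appendices.

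## II. Model and quench observables

We map $L$ spins to $N=2L$ Majorana fermions by the Jordan-Wigner transformation, with $\{\gamma_i,\gamma_j\}=2\delta_{ij}$. The ordered product over a set $I$ is written $\gamma_I$ and has *size* $|I|$. The quench Hamiltonian is

$$H=\frac12\sum_I\alpha_Ig_I\,\mathrm i^{|I|/2}\gamma_I,\qquad \alpha_I^2=\frac{J_q^2(q-1)!}{N^{q-1}}\quad(q=|I|).\tag{1}$$

The $g_I$ are independent standard Gaussians, and $q\ge2$ runs over a fixed finite set of even integers. We collect the strengths in

$$\xi(z)=\sum_qJ_q^2z^{q-1},\qquad \Xi(z)=\sum_q\frac{J_q^2}{q}z^q.\tag{2}$$

An overline denotes the disorder average, and $\operatorname{tr}1=1$. Constants $C$ depend only on the $J_q$ and on any displayed subscript. Reference [6] takes a single $q$ and measures time in units of the inverse bandwidth. We do not rescale time.

The chain starts polarized along $x$. The operators $\sigma_i^x$ and $\sigma^x_i\sigma^x_j$ are strings of sizes $2i-1$ and $2|i-j|$. Sign and permutation symmetry of the ensemble give [6,8]

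$$\overline{\gamma_X(t)}=f_{|X|}(t)\,\gamma_X.\tag{3}$$

The averaged one- and two-spin correlators therefore measure $f_k$ for every $1\le k<N$. The diagnostics of [6] are

$$\mathcal R(k/L)=\frac{\max_t|\dot f_k|}{\max_t|\dot f_L|},\qquad \chi^x_{1L}=f_{N-2}-f_1f_{N-1}.\tag{4}$$

We take the maxima over $0\le t\le N^{-1/3}$. For $k\propto N$ this window contains the whole initial decay, which lasts a time of order $N^{-1/2}$.

The quantity we want to predict is the mean size of $\gamma_1(t)$, which is a sum of OTOCs [4]:

$$n(t)=\frac14\sum_i\overline{\operatorname{tr}\{\gamma_1(t),\gamma_i\}^2}.\tag{5}$$

## III. Decay of the spin correlation functions

Appendix A proves that, for all $k$, $N$ and $t\ge0$,

$$|f_k(t)-e^{-v_kt^2/2}|\le Ct,\qquad v_k=L\,[\Xi(1)-\Xi(1-k/L)]+O(1).\tag{6}$$

It also shows that, as $N\to\infty$ with $k/L\to z\in(0,2)$,

$$\frac eL\max_t|\dot f_k|^2\to\Xi(1)-\Xi(1-z),\qquad \mathcal R(z)^2\to1-\frac{\Xi(1-z)}{\Xi(1)}.\tag{7}$$

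For a single $q$, the curves computed numerically in [6] thus have the limit

$$\mathcal R(z)=\sqrt{1-(1-z)^q}.$$

In general the limit is a semicircle exactly when $H$ is quadratic. The curve and one absolute decay rate determine $\Xi$, and hence $\xi=\Xi'$.

The end-to-end correlator supplies a single derivative of this function:

$$L\,\ddot\chi^x_{1L}(0)\to\xi'(1),\qquad -\ddot f_1(0)\to\xi(1).\tag{8}$$

## IV. Operator space and the ladder equation

We regard operator-valued functions of the couplings as vectors, with $\langle A,B\rangle=\overline{\operatorname{tr}A^\dagger B}$, and write $\langle X\rangle_\psi=\langle\psi,X\psi\rangle$. Let $x_iA=\gamma_iA$ and $y_iA=\pm A\gamma_i$, the sign being the fermion parity of $A$. As in [5], the operators

$$c_i=\tfrac12(x_i-y_i),\qquad c_i^\dagger=\tfrac12(x_i+y_i)$$

are canonical fermions, and $S=\sum_ic_i^\dagger c_i$ is the size.

The couplings become bosons through $a_I=\partial/\partial g_I$ and $g_I=a_I+a_I^\dagger$. This Wiener chaos representation has been used for other SYK questions in [13,14]. Put

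$$\mathcal N=\sum_Ia_I^\dagger a_I,\qquad W=1+S+\mathcal N.$$

All vectors below lie in the domain of every power of $W$. The Liouvillian is

$$\mathcal L=[H,\cdot\,]=\sum_I\alpha_I(a_I+a_I^\dagger)\ell_I,\qquad \ell_I=\tfrac12\mathrm i^{|I|/2}(x_I-y_I).\tag{9}$$

If $|I\cap X|$ is odd, $\ell_I$ sends $\gamma_X$ to a phase times $\gamma_{X\triangle I}$. Otherwise it gives zero. Counting sets gives, for $i\ne j$,

$$\sum_{I\ni i}\alpha_I^2\le\xi(1),\qquad\sum_{I\ni i,j}\alpha_I^2\le\frac CN,\qquad\sum_I\alpha_I^2\ell_I^2\le\xi(1)S.\tag{10}$$

Taking the adjoint of $\psi\mapsto(a_I\psi)_I$ on each number sector gives

$$\Big\|\sum_Ia_I^\dagger\psi_I\Big\|^2\le\sum_I\langle1+\mathcal N\rangle_{\psi_I}.\tag{11}$$

Here $\mathcal N$ need only count the modes in the sum. The same inequality holds for the $c_i^\dagger$, with $S$ in place of $\mathcal N$.

Thus $\mathcal L$ has norm at most $C\sqrt{SW}$ on each joint eigenspace of $S$ and $\mathcal N$, and it changes both by bounded amounts. Gronwall's inequality then gives the second of the bounds

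$$\|[\mathcal L,W]\psi\|^2\le C\langle SW\rangle_\psi,\qquad\|W^be^{\mathrm i\mathcal Lt}\psi\|\le e^{C_b|t|}\|W^b\psi\|,\tag{12}$$

which is of the type proved in [9]. For superoperators we set $X(t)=e^{\mathrm i\mathcal Lt}Xe^{-\mathrm i\mathcal Lt}$. Then $n(t)=\langle S(t)\rangle_{\gamma_1}$ by the symmetry $g\to-g$, and

$$a_I(t)=a_I(s)-\mathrm i\alpha_I\int_s^t\ell_I(\tau)\,d\tau.\tag{13}$$

*The large-$N$ equations.* The function $\xi$ defines the propagator and the ladder operator [3–5]:

$$\dot G(t)=-\int_0^t\xi(G(t-s))\,G(s)\,ds,\qquad G(0)=1,\tag{14}$$

$$(\mathcal KF)(t,t')=\int_0^t\!ds\int_0^{t'}\!ds'\,G(t-s)G(t'-s')\,\xi'(G(s-s'))\,F(s,s').\tag{15}$$

Appendix D shows that $G=\lim_Nf_1$. In particular $G$ is real, even, positive definite and bounded by one. We put

$$F_\infty=\sum_{k\ge0}\mathcal K^k(G\otimes G),\qquad n_\infty(t)=F_\infty(t,t).$$

The series converges because $\mathcal K$ is a Volterra operator.

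Write $\xi'(G(t))=\int e^{-\mathrm i\beta t}\nu(d\beta)$, where $\nu$ is a positive symmetric measure. For $\mu>0$, define a self-adjoint operator on $L^2(d\omega/2\pi)$ by

$$A_\mu h=u\,[\nu*(uh)],\qquad u(\omega)=\Big|\int_0^\infty e^{\mathrm i\omega t-\mu t/2}G(t)\,dt\Big|.\tag{16}$$

Suppose that $J_q\ne0$ for some $q\ge4$. Appendix B shows that $\|A_\lambda\|=1$ has a unique solution $\lambda>0$, and that

$$2\sum_q(q-2)J_q^2\int_0^\infty G(t)^qe^{-\lambda t}dt\;\le\;\lambda\;\le\;2\sqrt{\xi'(1)}.\tag{17}$$

It also proves a stability estimate. For $\mu>\lambda$, $T\ge1$ and bounded $F$ on $[0,T]^2$,

$$|F-\mathcal KF|\le e^{\mu(t+t')/2}\quad\Longrightarrow\quad|F|\le C_\mu T\,e^{\mu(t+t')/2}.\tag{18}$$

*The ladder at finite $N$.* Boson occupations $n_I$ and a string $\gamma_X$ label an orthonormal basis. We picture a basis vector as a hypergraph with $n_I$ copies of the edge $I$, in which the vertices of $X$ are occupied. A vertex is *used* if it is occupied or lies on an edge. At most $CW$ vertices are used.

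Let $\kappa$ count the connected components of used vertices that contain an even number of occupied vertices. Each such component has an edge, so $\kappa\le\mathcal N$. The trees of the large-$N$ theory [4] have $\kappa=0$. Appendix C shows that even components appear slowly:

$$\Big|\frac d{dt}\langle\kappa(t)\rangle_\psi\Big|\le C\Big(\frac{\langle W(t)\rangle_\psi\langle W(t)^2\rangle_\psi}{N}\Big)^{1/2}.\tag{19}$$

For any integer $m\ge1$, define the error operator

$$E=m\kappa+\frac Wm+\frac{m^4W^2}N,\tag{20}$$

and let $F_\psi(t,t')=\sum_i\langle c_i(t)\psi,c_i(t')\psi\rangle$. Our central estimate, proved in Appendix D, holds for every vector $\psi$, every $T\ge1$ and $0\le t,t'\le T$:

$$\begin{aligned}|F_\psi-\mathcal KF_\psi|(t,t')&\le P\Big(\sqrt{F_\psi(t,t)}+\sqrt{F_\psi(t',t')}\Big)+2P^2,\\ P^2&=CT^2\langle W\rangle_\psi+Ce^{CT}\langle E\rangle_\psi.\end{aligned}\tag{21}$$

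The factor $e^{CT}$ multiplies only $E$. Since $\psi$ is arbitrary, the estimate can be restarted at any time. For $F=F_{\gamma_1}$ the same appendix gives, on $[0,T]^2$,

$$|F-G\otimes G-\mathcal KF|\le Ce^{CT}\big(\langle E\rangle_{\gamma_1}^{1/2}+\langle E\rangle_{\gamma_1}\big).\tag{22}$$

## V. From the quench data to operator growth

If the curve (7) is a semicircle, then $H$ is quadratic and $n(t)=1$. Our main result covers every other case.

**Main result.** *Suppose that $J_q\neq0$ for some $q\ge4$. Let $\lambda>0$ be the exponent obtained from the quench data through (7), (14) and (16), and put $t_*=\lambda^{-1}\ln N$. For every $\mu>\lambda$,*

$$n(t)\le C_\mu e^{\mu t}\qquad\text{for all }N\text{ and }t\ge0.\tag{23}$$

*For every $\delta\in(0,1)$ there is $c>0$ such that*

$$n(t)=n_\infty(t)\,[1+O(N^{-c})]\qquad\text{uniformly for }0\le t\le(1-\delta)t_*.\tag{24}$$

*Moreover,*

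$$n(t)=N^{o(1)}e^{\lambda t}\qquad\text{uniformly for }0\le t\le t_*.\tag{25}$$

For each $0<a<1$, the mean size therefore first reaches $N^a$ at time $(a+o(1))\lambda^{-1}\ln N$.

The question of [6] about $\chi^x_{1L}$ also has an explicit answer. By (8), growth occurs exactly when $\lim L\ddot\chi^x_{1L}(0)>-\lim\ddot f_1(0)$. For any single order $q\ge4$, Eqs. (8) and (17) give (Appendix B)

$$\frac12\le\frac{\lambda^2}{\lim_{L\to\infty}L\,\ddot\chi^x_{1L}(0)}\le4.\tag{26}$$

This one curvature fixes $\lambda$ within a factor of three, without knowledge of $q$ or $J_q$.

We prove the main result in four steps.

*Step 1: an upper bound for all vectors.* Fix $\mu>\lambda$ and $T\ge1$. Put $Y=W+m^2\kappa$ and $Y_0=N/m^6$, and first take $\psi$ in the subspace $Y\le Y_0$. There $\langle E\rangle\le2\langle Y\rangle/m$. For $0\le t\le T$, Eqs. (12) and (19) give

$$m^2\langle\kappa(t)\rangle\le m^2\langle\kappa\rangle+Ce^{CT}\langle W\rangle/m.$$

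Choose $m$ large, depending on $T$ but not on $N$. Then $P^2\le CT^2\langle Y\rangle$ and $m^2\langle\kappa(t)\rangle\le2\langle Y\rangle$.

Let $U^2=\max_{t\le T}e^{-\mu t}F_\psi(t,t)$. Equations (18) and (21) give $U^2\le C_\mu T(2PU+2P^2)$, so $U\le C_\mu TP$. By (10) and (13),

$$\langle\mathcal N(t)\rangle^{1/2}\le\langle\mathcal N\rangle^{1/2}+C\int_0^t\langle S(\tau)\rangle^{1/2}d\tau.\tag{27}$$

Together these yield $\langle Y(t)\rangle\le C_\mu T^6e^{\mu t}\langle Y\rangle$.

Now let $\tilde Y=\min(Y,Y_0)$, and split an arbitrary $\psi$ as $\psi_\le+\psi_>$ at the value $Y_0$. For $0\le t\le T$,

$$\langle\tilde Y(t)\rangle_\psi\le2\langle Y(t)\rangle_{\psi_\le}+2Y_0\|\psi_>\|^2\le C_\mu T^6e^{\mu t}\langle\tilde Y\rangle_\psi.$$

Iterating this operator inequality gives the growth rate $\mu+T^{-1}\ln(C_\mu T^6)$, which can be made arbitrarily close to $\lambda$. We also have $S\le m^6\tilde Y$ and $\tilde Y\le2m^2W$. With (27) and the symmetry $g\to-g$, we conclude that

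$$W(t)\le C_\mu e^{\mu|t|}W\qquad\text{for every }\mu>\lambda.\tag{28}$$

This proves (23).

*Step 2: the second moment.* Let $M(t)=\langle W(t)^2\rangle_{\gamma_1}$, an even function of $t$. Put $s=t/2$ and $\Lambda=C_\mu e^{\mu s}$. By (28), both $W(0)$ and $W(t)$ are at most $\Lambda W(s)$.

Let $D$ run over all $c_j(s)$ and $a_I(s)$, so that $\sum_DD^\dagger W(s)D\le W(s)^2$. Since $SW\le2\sum_ic_i^\dagger Wc_i$,

$$\langle S(t)W(t)\rangle_{\gamma_1}\le2\Lambda\Big(n(t)+\sum_{i,D}\|Dc_i(t)\gamma_1\|^2\Big).$$

Each $D$ is a graded derivation of the operator product, and $c_i(t)\gamma_1=\frac12\{\gamma_i(t),\gamma_1\}$. Hence

$$Dc_i(t)\gamma_1=\pm c_i(t)D\gamma_1\pm c_1D\gamma_i(t).$$

The squared norms of the first terms sum to $\sum_D\langle S(t)\rangle_{D\gamma_1}\le\Lambda M(s)$. In the second terms we exchange the labels $1$ and $i$, which is a symmetry of the ensemble. Their squared norms then sum to $\sum_D\langle S\rangle_{D\gamma_1(t)}\le\Lambda M(s-t)=\Lambda M(s)$. As $n(t)\le\Lambda M(s)$, we obtain

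$$\langle S(t)W(t)\rangle_{\gamma_1}\le10\Lambda^2M(t/2).$$

By (12), $|d\sqrt M/dt|\le C\langle SW\rangle^{1/2}$. The running maximum $M^*$ of $M$ therefore obeys

$$M^*(t)\le C_\mu(1+t)^2e^{\mu t}M^*(t/2).$$

We iterate until the argument is below one. The prefactors multiply to $\exp O(\ln^2(2+t))$, so

$$M(t)\le C_\mu e^{2\mu t}\qquad\text{for every }\mu>\lambda.\tag{29}$$

*Step 3: comparison with the ladder sum.* All times now lie in $[0,(1-\delta)t_*]$. Take $m=\lceil N^{\delta/5}\rceil$. Since $\kappa\gamma_1=0$, Eqs. (19), (28) and (29) give

$$\langle E(t)\rangle_{\gamma_1}\le N^{-\delta/5+o(1)}e^{\lambda t}.\tag{30}$$

Exchanging labels as before shows that $F(t,t')=\langle\gamma_1(t),S\gamma_1(t')\rangle$. Letting $S$ act on the earlier vector gives

$$|F(t,t')|\le N^{o(1)}e^{\lambda\min(t,t')}.\tag{31}$$

Choose $T$ proportional to $\ln N$, with $e^{CT}\le N^{\delta/20}$ in (21) and (22). We bound the residual $\Delta=F-G\otimes G-\mathcal KF$. By Hermitian symmetry it suffices to treat $t'\le t$.

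- If $t\le T$, then (22) gives $|\Delta|\le CN^{-\delta/20}$.
- If $t-t'\ge T/2$, then (31) bounds each of the three terms of $\Delta$ by $N^{o(1)}e^{\lambda t'}$.
- Otherwise, put $t_0=t-T$ and apply (21) to $\psi=e^{-\mathrm i\mathcal Lt_0}\gamma_1$, for which $F_\psi(s,s')=F(t_0+s,t_0+s')$. Equations (28) and (30) give $P^2\le N^{o(1)}e^{\lambda t_0}$. By (31), the same bound holds for the part of (15) with $\min(s,s')<t_0$, and it holds trivially for $G\otimes G$. Hence $|\Delta|\le N^{o(1)}e^{\lambda(t+t_0)/2}$, where $t_0\le t'-T/2$.

In the last two cases $|\Delta|\le N^{o(1)}e^{-\lambda T/4}e^{\lambda(t+t')/2}$. So for some $c>0$ and all large $N$,

$$|\Delta|\le N^{-3c}e^{\lambda(t+t')/2}$$

throughout. Since $(1-\mathcal K)(F-F_\infty)=\Delta$, Eq. (18) with $\mu$ close enough to $\lambda$ gives

$$|n(t)-n_\infty(t)|\le N^{-2c}e^{\lambda t}.\tag{32}$$

*Step 4: the lower bound.* Appendix E shows that the size cannot change abruptly:

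$$n(t')\le e^{C|t-t'|}n(t)+Ne^{-N}.\tag{33}$$

By (32), $n_\infty$ obeys (33) without the last term, and $n_\infty\ge1$. Appendix B shows that for $\mu<\lambda$, $\zeta>0$ and all large $t$, the interval $[t,(1+\zeta)t]$ contains a time $s$ with $n_\infty(s)\ge e^{\mu s}$. Letting $\zeta\to0$ and $\mu\to\lambda$, and using (18) for the upper bound, we find $n_\infty(t)=e^{\lambda t+o(t)}$.

Equation (32) now gives (24), and it gives (25) up to time $(1-\delta)t_*$. By (33), extending the lower bound to $t_*$ costs at most a factor $N^{C\delta}$. Since $\delta$ is arbitrary, (25) follows. $\square$

## VI. Conclusions

We have turned the quench diagnostic of [6] into a quantitative one for the Hamiltonians (1). The initial decay of the averaged spin correlators determines $\xi$, and hence $\lambda$. A semicircular curve means that the size is conserved. Any other curve implies growth at rate $\lambda$ up to size $N^{1-o(1)}$.

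This does not conflict with the absence of growth in averaged operators [8]. The inference uses the structure of the SYK ensemble, and we do not claim it for arbitrary Hamiltonians.

Our results concern the disorder-averaged size at infinite temperature. Equation (23) shows that reaching a fixed fraction of $N$ takes at least $(1-o(1))t_*$. The last stage, from $N^{1-o(1)}$ to such a fraction, is not covered by our proof. That stage and the extension to finite temperature remain open.

## Appendix A: The initial decay

Let $|X|=k$, and let $v_k=\sum\alpha_I^2$, summed over $I$ with $|I\cap X|$ odd. The fraction of $q$-sets with this property is $\frac12[1-(1-k/L)^q]+O(1/N)$. This gives the formula for $v_k$ in (6).

We have $f_k=\langle\gamma_X,\gamma_X(t)\rangle$. Since $a_I\gamma_X=0$, Eqs. (9) and (13) give

$$\dot f_k(t)=-\sum_{|I\cap X|\text{ odd}}\alpha_I^2\int_0^t\langle\ell_I(s)\ell_I\gamma_X,\gamma_X(t)\rangle\,ds.$$

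Here $\ell_I\gamma_X$ is a unitary matrix and $\ell_I^2\gamma_X=\gamma_X$. Replacing $\ell_I(s)$ by $\ell_I$ therefore costs at most $\|\gamma_I(s)-\gamma_I\|\le Cs$. Hence

$$|\dot f_k+v_ktf_k|\le Cv_kt^2.$$

Integration gives (6). Substituting (6) back gives $|\dot f_k+v_kte^{-v_kt^2/2}|\le Cv_kt^2$. For $k/L\to z\in(0,2)$, the maximal slope on $[0,N^{-1/3}]$ is thus $\sqrt{v_k/e}+O(N^{1/3})$, which proves (7).

Finally, $\ddot f_k(0)=-v_k$ and $v_{N-k}=v_k$. So $\ddot\chi^x_{1L}(0)=2v_1-v_2=2\sum_{I\ni1,2}\alpha_I^2$, which proves (8).

## Appendix B: The ladder exponent

Let $G_\mu(t)=1_{t>0}e^{-\mu t/2}G(t)$, and define $\Sigma_\mu$ in the same way from $\xi(G)$. The Fourier transform of (14) is

$$(\mu/2-\mathrm i\omega+\hat\Sigma_\mu)\,\hat G_\mu=1.\tag{B1}$$

In particular $u=|\hat G_\mu|$ is continuous and strictly positive.

*Uniqueness.* Put $F_k=\mathcal K^k(G\otimes G)$. The kernel $e^{-\mu(t+t')/2}F_k(t,t')$ is the integral of $\phi_k(t)\phi_k(t')^*$ against $\nu^{\otimes k}$, where $\phi_0=G_\mu$ and $\phi_j=G_\mu*(e^{-\mathrm i\beta_jt}\phi_{j-1})$. Hence $F_k(t,t)\ge0$, and Plancherel's theorem gives

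$$Z_k(\mu):=\int_0^\infty e^{-\mu t}F_k(t,t)\,dt=\langle u,A_\mu^ku\rangle.$$

The operator $A_\mu$ preserves positivity, and multiples of $u$ dominate all bounded functions of compact support, which are dense. By the spectral theorem, $Z_k^{1/k}\to\rho(\mu):=\|A_\mu\|>0$ along even $k$.

Thus $\rho$ is nonincreasing and log-convex, like each $Z_k$. Since $u\le2/\mu$, we also have $\rho\le4\xi'(1)/\mu^2$. Hence $\rho$ is continuous and decreases strictly to zero. Any root of $\rho=1$ is unique and obeys the upper bound in (17).

*Existence.* Take the test function $h=2\operatorname{Re}\hat G_\mu/u$. By (B1) it equals $u(\mu+2\operatorname{Re}\hat\Sigma_\mu)$. Parseval's identity gives

$$\rho(\mu)\ge\frac{\langle h,A_\mu h\rangle}{\langle h,h\rangle}=\frac{\int_{\mathbb R}G^2\xi'(G)e^{-\mu|t|}dt}{\mu+\int_{\mathbb R}G\,\xi(G)e^{-\mu|t|}dt}.$$

The numerator minus the denominator equals $\sum_q(q-2)J_q^2\int_{\mathbb R}G^qe^{-\mu|t|}dt-\mu$. This is positive for small $\mu$, so $\lambda$ exists. At $\mu=\lambda$ it cannot be positive, which is the lower bound in (17).

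For a single $q$, positive definiteness gives $G\ge1-J_q^2t^2/2$, so $G^q\ge\max(0,1-qJ_q^2t^2/2)$. Inserting this and $e^{-\lambda t}\ge1-\lambda t$ in (17) yields

$$\frac{\lambda^2}{\xi'(1)}\ge\frac89\,\frac{q(q-2)^2}{(q-1)^3}\ge\frac{128}{243}>\frac12\qquad(q\ge4).$$

This proves (26).

*Stability.* Conjugate $\mathcal K$ by the weight $e^{-\mu(t+t')/2}$ to obtain an operator $\mathcal K_\mu$ on $L^2(\mathbb R^2)$. In Fourier space it is dominated pointwise by $w^2\mathcal V$. Here $w=\sqrt{u(\omega)u(\omega')}$, and $\mathcal V$ is convolution with $\nu$ along the lines $\omega-\omega'=\text{const}$.

The kernel of $w\mathcal Vw$ is at most

$$\tfrac12\big[u(\omega)u(\omega-\beta)+u(\omega')u(\omega'-\beta)\big]\nu(d\beta),$$

so its norm is at most $\rho(\mu)$. Therefore $\|\mathcal K_\mu^k\|\le C_\mu\rho^{k-1}$, which is summable for $\mu>\lambda$.

In (18), extend $F-\mathcal KF$ by zero outside $[0,T]^2$. Its weighted $L^2$ norm is at most $T$. By causality and the Neumann series, the weighted norm of $F$ is at most $C_\mu T$. The operator $\mathcal K_\mu$ maps $L^2$ boundedly to $L^\infty$ by Cauchy-Schwarz, and (18) follows.

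*Growth.* Choose $\mu\in(0,\lambda)$ at which $\ln\rho$ is differentiable, and put $v=-(\ln\rho)'(\mu)>0$. Such $\mu$ are dense. Consider the probability measure $e^{-\mu t}F_k(t,t)dt/Z_k(\mu)$, whose moment generating function is $Z_k(\mu-\cdot)/Z_k(\mu)$. Chernoff's bound shows that $t/k\to v$ in probability along even $k$.

Since $\rho(\mu)>1$, the normalization $Z_k(\mu)$ grows exponentially. So for each large even $k$ there is a time $s=vk+o(k)$ with $n_\infty(s)\ge F_k(s,s)\ge e^{\mu s}$. This is the statement used in Step 4.

## Appendix C: Even components

In this appendix and the next, times lie in $[0,T]$, and $\lesssim$ denotes inequality up to a factor $Ce^{CT}$. The symbol $\operatorname{Av}$ denotes the average over the displayed indices. We prove (19) and

$$N\|B(t,s)\psi\|^2\lesssim\langle E\rangle_\psi,\qquad B(t,s)=\operatorname{Av}_jc_j(t)c_j(s).\tag{C1}$$

A *move* adds an edge $I$ with $|I\cap X|$ odd and replaces $X$ by $X\triangle I$. The Liouvillian consists of moves and their reverses, with amplitudes of modulus $\alpha_I\sqrt{n_I+1}$.

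For a set of moves, let $p_+$ be the sum of $\alpha_I^2$ over those leaving a given basis vector. Let $p_-$ be the number of edges of a given basis vector, counted with multiplicity, whose removal reverses one of them. Suppose these moves change a diagonal observable $h$ by at most $d$. By Cauchy-Schwarz, their contribution to $|d\langle h\rangle/dt|$ is at most

$$2d\,\langle p_+\rangle^{1/2}\langle p_-\rangle^{1/2}.\tag{C2}$$

A move whose edge contains only one used vertex preserves $\kappa$, because $|I|$ is even. The other moves have $d\le C$, $p_-\le W$ and, by (10), $p_+\le CW^2/N$. This proves (19). With (12) it also gives $\langle E(s)\rangle\lesssim\langle E\rangle$, so it suffices to prove (C1) for $s=0$.

Let $\Pi_j$ project onto basis vectors in which the component of $j$ has fewer than $m$ edges and an odd number of occupied vertices. An unused $j$ is treated here as its own component. Let $h_j$ equal one plus the number of edges of this component when $\Pi_j=1$, and $m+1$ otherwise.

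A move can change $h_j$ only if its edge meets the component of $j$ and that component has fewer than $m$ edges beforehand. There are two kinds of such moves.

- The edge has just one used vertex, which lies in that component. Then $d=1$ and $p_\pm\le Ch_j$.
- The edge contains a vertex of that component and a different used vertex. Then $d\le m$ and $p_+\le CmW/N$. We claim that $p_-\le m$. This is clear if the final component has fewer than $m$ edges. Otherwise, choose in it a connected set of $m$ edges containing $j$. Removing any other edge leaves that set intact, so it does not reverse such a move.

For an evolving vector of norm at most $\|\phi\|$, Eq. (C2) gives

$$\Big|\frac d{dt}\langle h_j\rangle\Big|\le C\langle h_j\rangle+C\|\phi\|^2+Cm^4\frac{\langle W\rangle}N.$$

We apply this to the evolution from $c_j^\dagger e^{-\mathrm i\mathcal Lt}\phi$ to $c_j^\dagger(t)\phi$. Initially $h_j=1$, unless $j$ was one of the at most $CW$ vertices already used. Gronwall's inequality, (12) and $1-\Pi_j\le h_j/m$ then give

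$$\operatorname{Av}_j\|(1-\Pi_j)c_j^\dagger(t)\phi\|^2\lesssim\frac{\|\phi\|^2}m+\frac{m^3\langle W\rangle_\phi}N.$$

Next, $\Pi_jc_j$ vanishes on a basis vector unless $j$ lies in an even component with fewer than $m$ edges. Hence $\sum_j\|\Pi_jc_j\psi\|^2\le Cm\langle\kappa\rangle_\psi$.

Take $\phi=B(t,0)\psi$, for which $\langle W\rangle_\phi\lesssim\langle W^2\rangle_\psi/N$. Insert $\Pi_j+(1-\Pi_j)$ into $\|\phi\|^2=\operatorname{Av}_j\langle c_j^\dagger(t)\phi,c_j\psi\rangle$. With $z=N\|\phi\|^2$, Cauchy-Schwarz gives

$$z^2\lesssim z\,\langle m\kappa+W/m\rangle_\psi+m^3\langle W\rangle_\psi\langle W^2\rangle_\psi/N\le z\langle E\rangle_\psi+\langle E\rangle_\psi^2.$$

This proves (C1).

## Appendix D: The ladder equation at finite $N$

Let $\varepsilon=(W/N)^{1/2}$. We write $X=O(\varepsilon^b)$ if $\|X\psi\|\lesssim\|\varepsilon^b\psi\|$ for all $\psi$. For an indexed family, "in the mean" refers to the root mean square of the left side. We will often use

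$$N\|\varepsilon^2\psi\|^2\le\langle E\rangle_\psi,\qquad N\|\varepsilon\psi\|\,\|\varepsilon^2\psi\|\le\langle E\rangle_\psi.$$

A *word* is a product of boundedly many letters $x,y,c$, each at its own time. We need three rules.

1. Suppose a word has $r$ letters $c$ whose indices are averaged and do not reappear to their right. Then $\varepsilon^b$ times the word is $O(\varepsilon^{b+r})$ in the mean. To see this, remove letters from the left, using (12) and $\sum_k\|W^bc_k\psi\|^2\le\|W^{b+1/2}\psi\|^2$.
2. By (11) and (12), $\|\operatorname{Av}_kc_k^\dagger(t)\psi_k\|^2\lesssim\operatorname{Av}_k\|\varepsilon\psi_k\|^2$.
3. Every $x$ anticommutes with every $y$, at all times. In a graded commutator with a word of $x$'s, we may therefore replace $x_k$ by $2c_k$. With a word of $y$'s, we may replace $y_k$ by $-2c_k$.

Below, $K$ is a tuple of $p$ distinct indices. Allowing or forbidding coincident indices affects a fraction $O(1/N)$ of the terms in an average. Since $1/N\le\varepsilon^2$, this is absorbed in the stated errors.

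For $I=\{i\}\cup K$, define the phase $\theta$ by $\mathrm i^{|I|/2}\gamma_I=\theta\gamma_i\gamma_K$. Then $\theta^2=(-1)^{|I|/2}$ and $x_K^\dagger=-\theta^2x_K$. With $d_K=\frac12(x_K-y_K)$, Eq. (9) gives

$$\dot x_i=-\mathrm i\sum_{I\ni i}\alpha_I\theta g_Ix_K,\qquad\dot c_i=-\mathrm i\sum_{I\ni i}\alpha_I\theta g_Id_K,\tag{D1}$$

$$\theta\ell_I=x_K^\dagger c_i+\theta^2y_id_K=-c_ix_K^\dagger+\theta^2y_id_K.\tag{D2}$$

A sum $\sum_{I\ni i}\alpha_I^2$ becomes $\sum_qJ_q^2\operatorname{Av}_K$ with $p=q-1$. Telescoping and rule 1 give

$$d_K=\sum_{k\in K}U_{K,k}c_k=\sum_{k\in K}\pm x_{K\setminus k}c_k+O(\varepsilon^2)\quad\text{in the mean},\tag{D3}$$

where $U_{K,k}$ is a unitary word in the other indices.

*The propagator.* Let $Q(t,s)=\operatorname{Av}_kx_k(t)x_k(s)$, so that $\|Q\|\le1$. For an even word $Z$ of $x$'s, rules 1 and 3 give $\operatorname{Av}_kx_k(t)Zx_k(s)=Q(t,s)Z+O(\varepsilon)$. By induction,

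$$\operatorname{Av}_Kx_K(t)x_K^\dagger(s)=Q(t,s)^p+O(\varepsilon).$$

Differentiate $Q$ using (D1). Write $g_Ix_K(t)=a_I^\dagger(t)x_K(t)+x_K(t)a_I(t)$, and express $a_I(t)$ through (13). The terms with $a_I^\dagger(t)$ are $O(\varepsilon)$ by (11). Those with $a_I(s)$ are $O(\varepsilon)$ by Cauchy-Schwarz, because $a_I(s)$ commutes with $x_i(s)$. What remains is

$$-\int_s^td\tau\operatorname{Av}_i\sum_{I\ni i}\alpha_I^2\,x_K(t)\,[x_K^\dagger c_i+\theta^2y_id_K](\tau)\,x_i(s).$$

The $d_K$ term is $O(\varepsilon)$ by rule 1. By rule 2, $\operatorname{Av}_ic_i(\tau)x_i(s)=Q(\tau,s)+O(\varepsilon)$. Hence

$$\partial_tQ(t,s)=-\int_s^t\xi(Q(t,\tau))\,Q(\tau,s)\,d\tau+O(\varepsilon).$$

Let $e(r)$ be the supremum of $\|[Q(t,s)-G(t-s)]\psi\|$ over $|t-s|\le r$. As long as the local solution of (14) obeys $|G|\le2$, subtracting (14) gives

$$e(r)\le Ce^{CT}\|\varepsilon\psi\|+C\int_0^rdr'\int_0^{r'}e(r'')\,dr''.$$

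Gronwall's inequality gives $Q=G+O(\varepsilon)$. Taking $\psi=1$ shows that $G=\lim_Nf_1$. Thus $|G|\le1$, and the solution is global.

Rule 2 also gives $\operatorname{Av}_ky_k(t)x_k(s)=-G+O(\varepsilon)$. Averaging pairs from the innermost outwards, we obtain, with $G=G(t-s)$,

$$\operatorname{Av}_Kx_K(t)x_K^\dagger(s)=G^p+O(\varepsilon),\qquad\operatorname{Av}_Ky_K(t)x_K^\dagger(s)=(-G)^p+O(\varepsilon).\tag{D4}$$

*Products of two $d_K$.* By rules 1 and 2, the operators $V(t,s)=\operatorname{Av}_kx_k(t)c_k(s)$ and $\operatorname{Av}_ky_k(t)c_k(s)$ equal $\pm B(t,s)+O(\varepsilon^2)$. They therefore satisfy (C1).

In $\operatorname{Av}_Kd_K(t)d_K(s)$, use (D3) for the right factor and average over $K\setminus k$ with (D4). The result is a bounded linear combination of the two operators just named, plus $O(\varepsilon^2)$. Thus

$$N\|\operatorname{Av}_Kd_K(t)d_K(s)\psi\|^2\lesssim\langle E\rangle_\psi.\tag{D5}$$

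We also claim that

$$\big|N\operatorname{Av}_K\langle d_K(t)\psi,d_K(s)\psi\rangle-pG^{p-1}F_\psi(t,s)\big|\lesssim\langle E\rangle_\psi.\tag{D6}$$

Insert (D3) on both sides of the inner product. By (D4), the $p$ terms in which the two letters $c$ share an index give $pG^{p-1}F_\psi$, up to the allowed error. Each other term reduces in the same way to

$$\pm G^{p-2}N\operatorname{Av}_{j,k}\langle c_j(t)\psi,\,x_k(t)x_j(s)c_k(s)\psi\rangle.$$

Exchange the two letters $x$. The exchanged term is bounded by $N\|V(s,t)\psi\|\,\|V(t,s)\psi\|\lesssim\langle E\rangle_\psi$. The anticommutator leaves $2\{x_k(t),c_j(s)\}c_k(s)$, which is $O(\varepsilon^2)$ in the mean. This proves (D6).

*The Langevin equation.* We separate noise from memory, as in input-output theory [15]. In (D1), put $a_I^\dagger(t)$ on the left and $a_I(t)$ on the right, and refer both to time zero by (13):

$$\dot c_i(t)=\eta_i(t)+b_i(t)+\int_0^t\sum_{I\ni i}\alpha_I^2\,[\theta\ell_I(\tau),d_K(t)]\,d\tau,$$

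$$\eta_i(t)=-\mathrm i\sum_{I\ni i}\alpha_I\theta\,a_I^\dagger d_K(t),\qquad b_i(t)=-\mathrm i\sum_{I\ni i}\alpha_I\theta\,d_K(t)a_I.$$

By (D2), the commutator equals

$$-d_K(t)x_K^\dagger(\tau)c_i(\tau)-c_i(\tau)x_K^\dagger(\tau)d_K(t)+\theta^2y_i(\tau)d_K(\tau)d_K(t)-\theta^2d_K(t)y_i(\tau)d_K(\tau).$$

By (D4), the first term sums to $-\xi(G(t-\tau))c_i(\tau)$, plus $O(\varepsilon^2)$ in the mean over $i$. The second is $O(\varepsilon^2)$ in the mean by rule 1. The third is controlled by (D5).

In the fourth term, move $y_i$ to the left and use (D5) again. By rule 3 the remainder is $\pm\{y_K(t),c_i(\tau)\}d_K(\tau)$, which is $O(\varepsilon^2)$ in the mean.

Solving the resulting linear equation with (14) gives

$$c_i(t)=G(t)c_i+\int_0^tG(t-s)[\eta_i(s)+b_i(s)]\,ds+e_i(t),\qquad\sum_i\|e_i(t)\psi\|^2\lesssim\langle E\rangle_\psi.\tag{D7}$$

Since $\|d_K\|\le1$, Cauchy-Schwarz gives $\sum_i\|b_i(s)\psi\|^2\le C\langle\mathcal N\rangle_\psi$, with no factor $e^{CT}$.

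For the noise we use $\langle a_I^\dagger\phi,a_{I'}^\dagger\phi'\rangle=\delta_{II'}\langle\phi,\phi'\rangle+\langle a_{I'}\phi,a_I\phi'\rangle$. The first term is evaluated by (D6). By Cauchy-Schwarz, the second contributes at most

$$\max_{\tau\in\{t,s\}}\sum_i\sum_{I,I'\ni i}\alpha_I^2\|a_{I'}d_K(\tau)\psi\|^2\lesssim\frac{\langle W^2\rangle_\psi}N.$$

Here we summed over $i$ and $I'$ at fixed $K$, which gives at most $C\mathcal N$, and then used rule 1. Therefore

$$\Big|\sum_i\langle\eta_i(t)\psi,\eta_i(s)\psi\rangle-\xi'(G(t-s))F_\psi(t,s)\Big|\lesssim\langle E\rangle_\psi.$$

The $\eta$ part of (D7), applied to $\psi$, thus has Gram kernel $\mathcal KF_\psi$, up to an error $\lesssim\langle E\rangle_\psi$. The rest has norm at most $P$. This proves (21).

For $\psi=\gamma_1$ we have $b_i\psi=0$. Also $c_i\psi=\delta_{i1}1$ is orthogonal to the range of every $a_I^\dagger$. Together with (12), this proves (22).

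## Appendix E: Continuity of the size

By (D1) and (D3), at fixed couplings

$$\mathrm i[\mathcal L,c_i]=\sum_k\mathsf M_{ik}c_k,\qquad\mathsf M=\sum_Ig_I\mathsf M_I.$$

The matrix $\mathsf M$ has dimension $N2^N$. The block $(\mathsf M_I)_{ik}$ has norm at most $\alpha_I$ and vanishes unless $i$ and $k$ are distinct elements of $I$. The mean size $n_g(t)$ in a single realization satisfies $|\dot n_g|\le2\|\mathsf M\|\,n_g$.

Let $\mathcal N_i=\sum_{I\ni i}a_I^\dagger a_I$. Applying (11) to the modes containing $i$, and then (10), gives

$$\Big\|\sum_Ia_I^\dagger\mathsf M_I\phi\Big\|^2\le\frac CN\sum_{i,k}\langle1+\mathcal N_i\rangle_{\phi_k}\le C\sum_k\Big\langle1+\frac{\mathcal N}N\Big\rangle_{\phi_k}.$$

The same bound holds with $\mathsf M_I^\dagger$, and taking adjoints bounds the annihilation parts. So $\mathsf M$ and $\mathsf M^\dagger$ have norm at most $C$ on the subspace $\mathcal N\le2N$. Starting from the boson vacuum, it follows that

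$$\overline{\operatorname{Tr}(\mathsf M^\dagger\mathsf M)^N}\le N2^NC^{2N}.$$

By Markov's inequality, $\|\mathsf M\|$ is bounded by a constant outside an event of probability $e^{-N}$. On that event we use $n_g\le N$. Averaging gives (33).
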